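\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}_2}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[From $\mathcal{A}_2$ to Helson--Szeg\H{o} by completing a square]
{A short direct proof that the $\mathcal{A}_2$ and Helson--Szeg\H{o} conditions coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Muckenhoupt $\A$ weights on the circle are exactly the functions $e^{u+Hv}$ with $u,v$ real and bounded and $\|v\|_\infty<\frac{\pi}{2}$, where $H$ is the Hilbert transform. Grigoriadis, Paparizos, and Psaromiligkos recently proved this without weighted bounds for $H$, by gluing a superharmonic function together from several pieces. We give a shorter proof that is also direct. Our superharmonic function is given by one formula, and the sign of its Laplacian is found by completing a square. A second Laplacian computation replaces the reverse H\"older inequality, so no stopping-time argument is needed.
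\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The weights $w$ for which the Hilbert transform $H$ is bounded on $L^2(w)$ were determined in 1960 by Helson and Szeg\H{o} \cite{HS1960}. They are the weights with
\begin{equation}\label{eq:HS}
\log w=u+Hv,\qquad u,v\in L^\infty(\T),\qquad \|v\|_\infty<\frac{\pi}{2}.
\end{equation}
In 1973, Hunt, Muckenhoupt, and Wheeden \cite{HMW1973} identified the same weights with Muckenhoupt's class $\A(\T)$ \cite{M1972}, defined by $w,w^{-1}\in L^1(\T)$ and
\begin{equation}\label{eq:A2}
[w]_{\A}=\sup_I\,\langle w\rangle_I\langle w^{-1}\rangle_I<\infty .
\end{equation}
Here $I$ runs through the arcs of the unit circle $\T$, the case $I=\T$ included, and $\langle\cdot\rangle_I$ is the average over $I$.

A passage from \eqref{eq:A2} to \eqref{eq:HS} that avoids the boundedness of $H$ on $L^2(w)$ was found only recently, by Grigoriadis, Paparizos, and Psaromiligkos \cite{GPP2026}. In this note we give a simpler proof of their main theorem, direct in the same sense.

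\begin{theorem}\label{main}
Let $w$ be measurable on $\T$, with $0<w<\infty$ almost everywhere. Then $w\in\A(\T)$ if and only if $w=e^{u+Hv}$ almost everywhere for some $u,v\in L^\infty(\T)$ with $\|v\|_\infty<\frac{\pi}{2}$.
\end{theorem}

\subsection{Notation and conventions}
Let $m$ be arc measure on $\T$, scaled to have mass one. We write $|E|=m(E)$ and $w(E)=\int_Ew\,dm$. For $g\in L^1(\T)$ and $z$ in the unit disk $\D$, put
\[
Pg(z)=\int_\T P_z\,g\,dm,\qquad P_z(\zeta)=\frac{1-|z|^2}{|\zeta-z|^2}.
\]
If $G$ is a function on $\D$ and $0<r<1$, then $G_r(\zeta)=G(r\zeta)$ for $\zeta\in\T$. The operator $H$ is the Fourier multiplier $-i\sgn(n)$ on $L^2(\T)$. It is skew-adjoint and preserves real functions. On taking real parts in \eqref{eq:HS}, we may therefore assume that $u$ and $v$ are real.

Two textbook facts about superharmonic functions will be used. A $C^2$ function $B$ is superharmonic exactly when $\Delta B\le0$. A continuous function on $\D$ that is superharmonic off a finite set is superharmonic on $\D$. See \cite[Theorems~2.4.4 and~3.6.1]{R1995}.

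\subsection{Historical background}
The classical proof of Theorem \ref{main} has two halves. One is the weighted inequality for $H$, which has a real-variable proof by Coifman and Fefferman \cite{CF1974} and a short proof by Treil and Volberg through weighted Littlewood--Paley estimates \cite{TV,TV1997}. The other is the Helson--Szeg\H{o} theorem, which rests on duality and on factorization in Hardy spaces \cite[Chapter~IV]{G2007}. The implication from \eqref{eq:HS} to \eqref{eq:A2} has long had a direct proof, credited in \cite{GPP2026} to Garc\'ia-Cuerva.

The work closest to ours is \cite{GPP2026}. Starting from an inequality of Pichorides \cite{Pi1972}, its authors bound $\int_\T f\log w\,dm$ by means of a superharmonic function built from $Pw$, $P(w^{-1})$, and the analytic completion of $f$. Their function is defined separately over two half-planes and a cone, and the pieces are joined by comparing them along the seams and constructing harmonic upper supports. A reverse H\"older inequality, proved by stopping times, then brings the constant below $\frac{\pi}{2}$.

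\subsection{The main estimate and the structure of the proof}
We keep the plan of \cite{GPP2026}. By Hahn--Banach, it is enough to find $M<\infty$ and $\alpha<\frac{\pi}{2}$ such that
\begin{equation}\label{eq:main}
\bigg|\int_\T f\log w\,dm\bigg|\le M\|f\|_1+\alpha\|Hf\|_1
\end{equation}
for all real trigonometric polynomials $f$ of mean zero. Let $F=x+iy=P(f+iHf)$. We obtain \eqref{eq:main} from the superharmonicity of
\[
B=p^2a+q^2b-(1+\eps^2)\Psi(F),\qquad\text{where}\quad p+iq=\sqrt{x+i\eps y}.
\]
Here $\eps$ is small, $a$ and $b$ are bounded perturbations of $\kappa\log Pw$ and $\kappa\log P(w^{-1})$ for some $\kappa>1$, and $\Psi$ is an explicit solution of $\Delta\Psi=(x^2+\eps^2y^2)^{-1/2}$ in the $(x,y)$-plane. This function is smooth off the zeros of $F$, so there are no seams to examine.

The formula for $B$ and the choice of $a,b$ are the contribution of this note, and they draw on earlier ideas. Weighting the two logarithms by nonnegative coefficients whose difference is $x$ is done, inside the cone, in \cite{GPP2026}. The function $\Psi$ takes over the role that $x\log x-\Real(F\log F)$ plays there. For $\eps=1$, our computation is a pointwise form of the Cauchy--Schwarz step involving $|F'|^2/|F|$ in the proof of Fefferman's duality theorem \cite{FS1972}, \cite[Chapter~VI]{G2007}; for a Bellman function treatment of that theorem, see \cite{SV}. Deriving self-improvement from a concave function of two averages is also a Bellman function technique \cite{V2003}. The integral defining $\Psi$ is the classical formula for the support function of a symmetric convex curve with given radius of curvature.

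Section \ref{sec:setup} contains two lemmas on weights, the construction of $B$, and the proof of \eqref{eq:main}. Section \ref{sec:proof} deduces the theorem. Lemma \ref{lem:poisson} and the two arguments of Section \ref{sec:proof} are known, and versions of them appear in \cite{GPP2026}. We prove them too, so that no result on weights is assumed.

\section{Set-up and Preparation}
\label{sec:setup}

The first lemma is our substitute for the reverse H\"older inequality.

\begin{lemma}\label{lem:improve}
Let $U,V$ be positive harmonic functions on $\D$ with $1\le UV\le K$, and let $\kappa=1+\frac{1}{4K^3}$. There are smooth real functions $a,b$ on $\D$ such that $e^a$ and $e^b$ are superharmonic and
\[
a+b\le0,\qquad a\ge\kappa\log U-\log(2K),\qquad b\ge\kappa\log V-\log(2K).
\]
\end{lemma}

\begin{proof}
Since $U$ is harmonic,
\[
\Delta\log U=-|\nabla\log U|^2,\qquad
\Delta(U^\kappa)=\kappa(\kappa-1)U^\kappa|\nabla\log U|^2,
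\]
and likewise $\Delta\log V\le0$. Put $T=U^{-1}V^{-\kappa-1}=U^\kappa(UV)^{-\kappa-1}$. As $\kappa\le2$, we have $K^{-3}U^\kappa\le T\le U^\kappa$ and $2\kappa(\kappa-1)\le K^{-3}$. Hence
\[
\Delta T=T\big(\Delta\log T+|\nabla\log T|^2\big)
\ge T\,|\nabla\log U|^2\ge2\Delta(U^\kappa).
\]
Thus $2U^\kappa-T$ is superharmonic and lies between $U^\kappa$ and $2U^\kappa$. Define $a$ by
\[
e^a=\frac{2U^\kappa-T}{2K},
\]
and define $b$ by exchanging $U$ and $V$. The lower bounds on $a$ and $b$ follow, and $e^{a+b}\le(UV)^\kappa K^{-2}\le1$.
\end{proof}

\begin{lemma}\label{lem:poisson}
Let $w>0$ almost everywhere, with $w,w^{-1}\in L^1(\T)$. If $w\in\A(\T)$, then
\[
1\le Pw\cdot P(w^{-1})\le2^{10}[w]_{\A}^4\quad\text{on }\D.
\]
Conversely, if $Pw\cdot P(w^{-1})$ is bounded on $\D$, then $w\in\A(\T)$.
\end{lemma}

\begin{proof}
Write $\sigma=w^{-1}$ and $A=[w]_{\A}$. By Cauchy--Schwarz, $Pw\cdot P\sigma\ge1$, and $\langle w\rangle_I\langle\sigma\rangle_I\ge1$ for every arc $I$.

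Let $z=(1-d)\zeta_0$ with $\zeta_0\in\T$ and $0<d\le1$. Take arcs $I_0\subset\dots\subset I_N=\T$ centered at $\zeta_0$, with $d\le|I_0|<2d$ and $|I_k|=2^k|I_0|$. Put $E_0=I_0$ and $E_k=I_k\setminus I_{k-1}$ for $k\ge1$. For $\zeta\in E_k$ we have $|\zeta-z|\ge\max\{d,\frac12|\zeta-\zeta_0|\}\ge\frac12|I_k|$, so $P_z(\zeta)\le8|I_0|/|I_k|^2$. Therefore
\[
Pw(z)\le8|I_0|\sum_{k=0}^N\frac{w(I_k)}{|I_k|^2}\le8A|I_0|\sum_{k=0}^N\frac1{\sigma(I_k)}.
\]
For $k\ge1$, Cauchy--Schwarz gives
\[
\tfrac14|I_k|^2=|E_k|^2\le w(I_k)\sigma(E_k)\le A|I_k|^2\frac{\sigma(E_k)}{\sigma(I_k)},
\]
that is, $\sigma(I_{k-1})\le(1-\frac1{4A})\sigma(I_k)$. Summing a geometric series, we get $Pw(z)\le32A^2/\langle\sigma\rangle_{I_0}$. By symmetry $P\sigma(z)\le32A^2/\langle w\rangle_{I_0}$, and the product of these bounds is at most $2^{10}A^4$.

For the converse, let $I$ be an arc with center $\zeta_0$, and let $z=(1-|I|)\zeta_0$. Then $1-|z|^2\ge|I|$, and $|\zeta-z|\le(1+\pi)|I|$ for $\zeta\in I$. So $|I|^{-1}\le(1+\pi)^2P_z$ on $I$, and $\langle w\rangle_I\langle\sigma\rangle_I\le(1+\pi)^4Pw(z)P\sigma(z)$.
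\end{proof}

Given $\eps>0$, define two continuous functions on $\mathbb C$ by
\[
\rho(x+iy)=\sqrt{x^2+\eps^2y^2},\qquad
\Psi(x+iy)=\frac12\int_0^\pi\frac{|x\sin t-y\cos t|}{\rho(e^{it})}\,dt .
\]

\begin{lemma}\label{lem:psi}
On $\mathbb C\setminus\{0\}$, the function $\Psi$ is smooth and $\Delta\Psi=1/\rho$. On all of $\mathbb C$,
\begin{equation}\label{eq:size}
\Psi(x+iy)\le\frac\pi2\Big(\frac{|x|}{\eps}+|y|\Big),\qquad
\rho(x+iy)\le\eps\Big(\frac{|x|}{\eps}+|y|\Big).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\Psi$ holds because $\rho(e^{it})\ge\max\{\eps|\sin t|,|\cos t|\}$, and the bound on $\rho$ is the triangle inequality. The function $g(t)=1/\rho(e^{it})$ is smooth and $\pi$-periodic, so $\Psi(re^{i\theta})=r\psi(\theta)$ with
\[
\psi(\theta)=\frac12\int_\theta^{\theta+\pi}\sin(t-\theta)\,g(t)\,dt .
\]
Differentiating twice gives $\psi''(\theta)+\psi(\theta)=\frac12\big(g(\theta+\pi)+g(\theta)\big)=g(\theta)$. In polar coordinates, then, $\Delta\Psi=(\psi''+\psi)/r=1/\rho$.
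\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:B}
Let $a,b$ be smooth real functions on $\D$ such that $e^a$ and $e^b$ are superharmonic and $a+b\le0$. Let $F=x+iy$ be a nonzero holomorphic polynomial. Then the continuous function
\begin{equation}\label{eq:B}
B=\frac{\rho(F)+x}{2}\,a+\frac{\rho(F)-x}{2}\,b-(1+\eps^2)\Psi(F)
\end{equation}
is superharmonic on $\D$.
\end{lemma}

\begin{proof}
As $F$ has finitely many zeros, it suffices to show that $\Delta B\le0$ near each point where $F\ne0$. Near such a point, choose a smooth square root $p+iq$ of $x+i\eps y$, with $p,q$ real. Then $p^2-q^2=x$ and $p^2+q^2=\rho(F)$, so
\[
B=p^2a+q^2b-(1+\eps^2)\Psi(F).
\]
The inequality $\Delta(e^a)\le0$ says that $\Delta a\le-|\nabla a|^2$. Completing the square, we find
\begin{align*}
\Delta(p^2a)&\le a\,\Delta(p^2)+4p\,\nabla p\cdot\nabla a-p^2|\nabla a|^2\\
&=a\,\Delta(p^2)+4|\nabla p|^2-|p\nabla a-2\nabla p|^2 .
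\end{align*}
The same holds with $q,b$ in place of $p,a$. Since $x$ is harmonic and $\rho$ is convex,
\[
\Delta(p^2)=\Delta(q^2)=\tfrac12|F'|^2(\Delta\rho)(F)\ge0 .
\]
Adding the two estimates and using $a+b\le0$, we obtain
\[
\Delta(p^2a+q^2b)\le4\big(|\nabla p|^2+|\nabla q|^2\big).
\]
Finally, take squared lengths in the identity $2(p+iq)\nabla(p+iq)=\nabla x+i\eps\nabla y$. Because $|\nabla x|=|\nabla y|=|F'|$, this and Lemma \ref{lem:psi} give
\[
4\big(|\nabla p|^2+|\nabla q|^2\big)=(1+\eps^2)\frac{|F'|^2}{\rho(F)}=(1+\eps^2)\,\Delta\big(\Psi(F)\big).
\]
Hence $\Delta B\le0$.
\end{proof}

\begin{proposition}\label{prop:estimate}
Let $w\in\A(\T)$. There are constants $0<M<\infty$ and $0<\alpha<\frac\pi2$, determined by $[w]_{\A}$, such that \eqref{eq:main} holds for all real trigonometric polynomials $f$ of mean zero.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:poisson}, we may apply Lemma \ref{lem:improve} to $U=Pw$ and $V=P(w^{-1})$ with $K=2^{10}[w]_{\A}^4$. This gives $\kappa$, $a$, and $b$. Since $\kappa>1$, we can fix $\eps>0$ so small that
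\[
\alpha:=\frac1\kappa\Big(\frac\pi2(1+\eps^2)+\eps\log(2K)\Big)<\frac\pi2 .
\]
Put $M=\alpha/\eps$. The function $\log w$ is integrable because $w$ and $w^{-1}$ are; let $h=P(\log w)$. By Jensen's inequality, $\log U\ge h$ and $\log V\ge-h$, so
\[
a\ge\kappa h-\log(2K),\qquad b\ge-\kappa h-\log(2K).
\]

We may assume $f\not\equiv0$. Then $F=x+iy=Pf+iP(Hf)$ is a nonzero holomorphic polynomial with $F(0)=0$. The function $B$ of Lemma \ref{lem:B} is superharmonic, and $B(0)=0$. The coefficients of $a$ and $b$ in \eqref{eq:B} are nonnegative, so the last display and \eqref{eq:size} give
\[
B\ge\kappa xh-\rho(F)\log(2K)-(1+\eps^2)\Psi(F)\ge\kappa\big(xh-M|x|-\alpha|y|\big).
\]
Since $\int_\T B_r\,dm\le B(0)=0$, it follows that
\[
\int_\T x_rh_r\,dm\le M\|x_r\|_1+\alpha\|y_r\|_1,\qquad0<r<1.
\]
As $r\to1$, we have $x_r\to f$ and $y_r\to Hf$ uniformly, and $h_r\to\log w$ in $L^1(\T)$. The limiting inequality, for $f$ and for $-f$, is \eqref{eq:main}.
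\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

\begin{proposition}\label{prop:forward}
Every $w\in\A(\T)$ has a representation \eqref{eq:HS} with $u,v$ real.
\end{proposition}

\begin{proof}
Take $M$ and $\alpha$ from Proposition \ref{prop:estimate}, and give the real space $L^1(\T)\oplus L^1(\T)$ the norm $\|(g,k)\|=M\|g\|_1+\alpha\|k\|_1$. The pairs $(f,Hf)$, with $f$ a real trigonometric polynomial of mean zero, form a subspace. On it, the functional $(f,Hf)\mapsto\int_\T f\log w\,dm$ has norm at most one. By Hahn--Banach and the duality $(L^1)^*=L^\infty$, there are real $u_0,v$ with $\|u_0\|_\infty\le M$ and $\|v\|_\infty\le\alpha<\frac\pi2$ such that
\[
\int_\T f\log w\,dm=\int_\T(u_0f-v\,Hf)\,dm=\int_\T f\,(u_0+Hv)\,dm
\]
for all these $f$. So the Fourier coefficients of the integrable function $\log w-u_0-Hv$ vanish at every $n\ne0$, and this function equals a real constant $c$ almost everywhere. Take $u=u_0+c$.
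\end{proof}

\begin{proposition}\label{prop:converse}
If $w$ has a representation \eqref{eq:HS} with $u,v$ real, then $w\in\A(\T)$.
\end{proposition}

\begin{proof}
Let $\beta=\|v\|_\infty<\frac\pi2$. The function $Hv-iv$ has no negative frequencies, so $L=P(Hv-iv)$ is holomorphic, and $|\Imag L|\le\beta$. Hence $G=e^L$ satisfies $|G|\le\sec\beta\,\Real G$. As $\Real G$ is harmonic,
\[
P(|G_r|)(z)\le\sec\beta\,\Real G(rz)\le\sec\beta\,|G(rz)|,\qquad z\in\D,\quad0<r<1.
\]
Now $\log|G_r|\to Hv$ in $L^2(\T)$ as $r\to1$, and so almost everywhere along a sequence. By Fatou's lemma, $P(e^{Hv})\le\sec\beta\,|G|$ on $\D$. Replacing $v$ by $-v$ gives $P(e^{-Hv})\le\sec\beta\,|G|^{-1}$. At $z=0$, these bounds show that $e^{\pm Hv}$, and with them $w^{\pm1}$, are integrable. Multiplying the bounds gives
\[
Pw\cdot P(w^{-1})\le e^{2\|u\|_\infty}\sec^2\beta\quad\text{on }\D,
\]
so $w\in\A(\T)$ by Lemma \ref{lem:poisson}.
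\end{proof}

Propositions \ref{prop:forward} and \ref{prop:converse} are the two implications of Theorem \ref{main}.

\end{document}
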